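# Spiked random tensors without random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the asymmetric order-$d$ spiked tensor model with Gaussian noise. Seddik, Guillaud and Couillet computed the limiting singular value and alignments of an informative critical point, whose existence they assume, from the spectrum of a block random matrix. We derive their formulas without computing any spectrum. A Gaussian comparison and a Gram–Schmidt construction show that a local maximum with these limits exists for every signal strength above their threshold, so the existence assumption can be removed. Conversely, one integration by parts identity shows that every Lipschitz selection of critical points has these limits, and that no such selection exists at or below the threshold. A counterexample shows that the converse fails for arbitrary selections.

**Notations.** We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|$ for the spectral norm, and $\|\cdot\|_F$ for the Frobenius norm of a linear map. The product of the unit spheres of $\mathbb R^{n_1},\dots,\mathbb R^{n_d}$ is $\mathbb S$. For $u=(u_1,\dots,u_d)$ we set $u^\otimes=\bigotimes_j u_j$, $u^\otimes_{-i}=\bigotimes_{j\ne i}u_j$ and $T(u)=\langle T,u^\otimes\rangle$. If $h\in\mathbb R^{n_i}$ and $y$ is a tensor on the other modes, then $h\otimes y$ has $h$ in mode $i$, and the vector $T(\cdot,y)$ is defined by $\langle T(\cdot,y),h\rangle=\langle T,h\otimes y\rangle$. Constants $C$ do not depend on the dimensions $n_i$.

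## 1. Introduction

Many estimation problems in machine learning and signal processing amount to finding a low-rank component in a noisy tensor [2]. The basic instance is

$$T=\beta\,x^\otimes+\frac1{\sqrt N}X,\qquad N=n_1+\dots+n_d.\tag{1}$$

Here $d\ge3$, the spike $x\in\mathbb S$ is fixed, $\beta\ge0$ is the signal-to-noise ratio, and $X$ has independent standard Gaussian entries. Throughout, $N\to\infty$ with $n_i/N\to c_i\in(0,1)$.

The maximum likelihood estimator maximizes $T(u)$ over $\mathbb S$. Following Lim [13], a *critical point* is a pair $(\lambda,u)\in[0,\infty)\times\mathbb S$ such that

$$T(\cdot,u^\otimes_{-i})=\lambda u_i\quad(1\le i\le d),\qquad\lambda=T(u).\tag{2}$$

Its *singular value* is $\lambda$ and its *alignments* are $a_i(u)=\langle u_i,x_i\rangle$.

For matrices, the behavior of these quantities is described by the BBP transition [3]. The symmetric tensor model was introduced by Montanari and Richard [14]. Its maximum likelihood estimator was analyzed in [12] by spin glass methods, and its critical points were counted in expectation in [5]. Goulart, Couillet and Comon [8] then proposed a random matrix approach.

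Seddik, Guillaud and Couillet [15] extended that approach to (1). Set

$$g_i(z)=\frac{g(z)+z-\sqrt{4c_i+(g(z)+z)^2}}2,\qquad q_i(z)=\sqrt{1-\frac{g_i(z)^2}{c_i}},\tag{3}$$

where $g$ is the solution of $g=\sum_ig_i$ that vanishes at $+\infty$, and let $f(z,\beta)=z+g(z)-\beta\prod_iq_i(z)$. In their work $g$ is the Stieltjes transform of a limiting spectral measure $\nu$.

Their Assumption 4 postulates a sequence of critical points whose singular value converges almost surely to a constant outside the support of $\nu$, and whose absolute alignments converge almost surely to positive constants. Their main result [15, Theorem 8] states that there is $\beta_s>0$ such that, for $\beta>\beta_s$,

$$\lambda\to\lambda^\infty,\qquad|a_i(u)|\to q_i(\lambda^\infty),\qquad f(\lambda^\infty,\beta)=0.\tag{4}$$

For $\beta\le\beta_s$ it states that the alignments vanish and that $\lambda^\infty$ is bounded, by $2\sqrt{(d-1)/d}$ when the $c_i$ are equal. Since the assumption excludes vanishing alignments, this second clause says that the postulated sequence cannot exist.

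The proof in [15] finds the limiting spectrum of a block matrix of contractions of $T$, first for fixed vectors and then for vectors depending on the noise. Xiang and Zhang [18] corrected an estimate in the dependent case and treated non-Gaussian noise. They keep an assumption of the same kind, and verify its qualitative part for $d=3$ and large $\beta$.

**Main contributions.** The theorem of [15] can be read as a statement about *some* sequence of critical points or about *every* sequence. We settle both readings.

1. For every $\beta>\beta_s$, some sequence of local maxima satisfies (4) almost surely (Theorem 1). No assumption is needed.
2. Every *regular* sequence, meaning one that is Lipschitz in $T$ outside a set of vanishing probability, satisfies (4). None exists for $\beta\le\beta_s$ (Theorem 2). The proof in [15] uses this regularity without stating it; see Remark 2.
3. With no regularity requirement, the statement about every sequence satisfying Assumption 4 is false (Proposition 1).

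The proofs of Theorems 1 and 2 are independent of each other and use no result of [15]. They involve no limiting spectral measure and no resolvent expansion.

Several ingredients come from earlier work. The upper bound of Lemma 6 adapts the Sudakov–Fernique bound of [14, Section 2], and maximizing at fixed alignment is the strategy of [12]. At fixed alignments the noise is a multi-species spherical spin glass with an external field. Our condition $\Gamma<1$ is then the strict super-solvability of Huang and Sellke [10, 11], who reach the value in Lemma 7 by approximate message passing, with the same scalar recursion. We replace their state evolution analysis by a direct construction. It combines Gaussian conditioning [6] with orthogonal increments [17], and resembles the bidiagonalization of a Gaussian matrix [16]. For Theorem 2, differentiating (2) comes from [8, 15], and testing a Lipschitz map on correlated inputs comes from [9].

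Section 2 collects the Gaussian tools. Section 3 states the results, and Section 4 discusses their scope. The proofs are in Appendix A.

## 2. Gaussian tools

### 2.1. Comparison and concentration

**Lemma 1** (Sudakov–Fernique [1, Theorem 2.2.3]). *Let $Y,Y'$ be almost surely bounded Gaussian processes with the same mean function. If $\mathbb E(Y_s-Y_t)^2\le\mathbb E(Y'_s-Y'_t)^2$ for all $s,t$, then $\mathbb E\sup Y\le\mathbb E\sup Y'$.*

**Lemma 2** (Concentration [7, Theorem 5.6]). *If $\varphi$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then $\mathbb P(\varphi-\mathbb E\varphi\ge s)\le e^{-s^2/2\ell^2}$ for $s\geq 0$.*

The maximum of $T(u)$ over a fixed subset of $\mathbb S$ is $N^{-1/2}$-Lipschitz in $X$. By Borel–Cantelli, its difference from its mean tends to zero almost surely.

### 2.2. Gaussian calculations

**Lemma 3** (Conditioning). *Let $X$ be a standard Gaussian vector. Let $E_1,E_2,\dots$ be mutually orthogonal subspaces, where $E_k$ is a function of the projections of $X$ on $E_1,\dots,E_{k-1}$. Given these projections, the projection of $X$ on $E_k$ is standard Gaussian in $E_k$.*

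*Proof.* By induction on $k$, the component of $X$ orthogonal to $E_1,\dots,E_{k-1}$ is conditionally standard Gaussian in that orthogonal complement. ∎

Let $\tilde X$ be an independent copy of $X$, and let $X'=\rho X+\sqrt{1-\rho^2}\,\tilde X$ with $\rho\in[0,1]$. A prime on a function of $X$ denotes its value at $X'$. For a Lipschitz vector field $V$ with Jacobian $DV$, put

$$\delta V=\langle X,V\rangle-\operatorname{tr}DV.$$

The case $\rho=1$ of the next identity is the second order Stein formula [4].

**Lemma 4** (Integration by parts). *For a Lipschitz vector field $V$ and a Lipschitz map $u$,*

$$\mathbb E[\delta V\,(\delta V)']=\rho\,\mathbb E\langle V,V'\rangle+\rho^2\,\mathbb E\operatorname{tr}(DV\,DV'),\tag{5}$$

$$\mathbb E|u-u'|^2\le2(1-\rho)\,\mathbb E\|Du\|_F^2.\tag{6}$$

*Proof.* By mollification we may take $V$ smooth. Stein's lemma gives $\mathbb E[\delta V\,\varphi]=\mathbb E\langle V,\nabla_X\varphi\rangle$, and differentiation gives $\partial_k\delta V=V_k+\delta(\partial_kV)$. With $\varphi=(\delta V)'$, the left side of (5) becomes
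$$\rho\,\mathbb E\langle V,V'\rangle+\rho\sum_k\mathbb E\big[V_k\,(\delta\partial_kV)'\big].$$
Applying Stein's lemma to the last sum, now in $X'$, gives (5). For (6), expand $u$ in Hermite polynomials and use $1-\rho^k\le k(1-\rho)$. ∎

## 3. The asymmetric rank-one spiked tensor model

### 3.1. The limiting equations

For $a\in[-1,1]^d$ write $b_i=1-a_i^2$ and define

$$F(a)=\beta\prod_ia_i+\sum_i\sqrt{c_ib_i},\qquad\Gamma(a)=\sum_i\frac{b_i}{1+b_i}.$$

The formulas (4) describe a local maximum of $F$. To see this, for $t>0$ let $\chi_i(t)$ be the positive root of $\chi(t+\chi)=c_i$, and put

$$\alpha_i(t)=\sqrt{\frac t{t+\chi_i(t)}},\qquad\Lambda(t)=t+\sum_i\chi_i(t),\qquad B(t)=\frac t{\prod_i\alpha_i(t)}.$$

**Lemma 5.** *There is $t_s>0$ such that $\Gamma(\alpha(t))<1$ exactly when $t>t_s$. On $(t_s,\infty)$ both $\Lambda$ and $B$ increase strictly to infinity. If $t>t_s$ and $\beta=B(t)$, then $\alpha(t)$ is a strict local maximum of $F$, with value $\Lambda(t)$.*

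*Proof.* See Appendix A.1.

Define $\beta_s=B(t_s)$ and $\lambda_s=\Lambda(t_s)$. At $z=\Lambda(t)$ with $t>t_s$, substitution in (3) gives

$$g_i(z)=-\chi_i(t),\qquad z+g(z)=t,\qquad q_i(z)=\alpha_i(t),\qquad f(z,\beta)=t\Big(1-\frac\beta{B(t)}\Big).$$

Thus $f(\cdot,\beta)$ has a zero in $(\lambda_s,\infty)$ if and only if $\beta>\beta_s$, and this zero is unique. From now on $\lambda^\infty$ denotes it. With this notation, (4) reads $\lambda\to\Lambda(t)$ and $|a_i(u)|\to\alpha_i(t)$, where $t>t_s$ solves $B(t)=\beta$.

**Remark 1.** The function $g$ is analytic on $(\lambda_s,\infty)$, and its derivative blows up at $\lambda_s$ by (7) below. A Stieltjes transform is analytic to the right of its support and cannot be continued across the endpoint. So $\lambda_s$ is the right edge of $\nu$, and $\beta_s$ is the threshold of [15].

### 3.2. Existence of the informative local maximum

We bound the likelihood at prescribed alignments from both sides.

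**Lemma 6** (Upper bound). *For every nonempty compact $K\subset[-1,1]^d$, almost surely*
$$\limsup_N\ \max_{a(u)\in K}T(u)\le\max_KF.$$
*In particular, for every $\beta$, all singular values are at most $\beta+\sum_i\sqrt{c_i}+o(1)$.*

*Proof.* See Appendix A.2.

**Lemma 7** (Lower bound). *If $q\in(0,1)^d$ and $\Gamma(q)<1$, then almost surely*
$$\liminf_N\ \max_{a(u)=q}T(u)\ge F(q).$$

*Proof.* See Appendix A.3.

The two bounds agree at the local maximum of $F$ given by Lemma 5. This traps a local maximum of $T$.

**Theorem 1.** *Let $\beta>\beta_s$. Almost surely, for all large $N$, the function $T$ has a local maximum $u$ on $\mathbb S$, and these maxima can be chosen so that*
$$\lambda=T(u)\to\lambda^\infty,\qquad\langle u_i,x_i\rangle\to q_i(\lambda^\infty)>0.$$
*In particular, Assumption 4 of [15] holds for every $\beta>\beta_s$.*

*Proof.* See Appendix A.4.

### 3.3. Asymptotic singular value and alignments of regular sequences

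**Definition 1.** A sequence of critical points is *regular* if there are a constant $L$ and measurable sets of tensors $\Omega_N$, with $\mathbb P(T\in\Omega_N)\to1$, on which $u$ is an $L$-Lipschitz function of $T$ for the Euclidean norms.

**Remark 2.** The argument of [15] bounds the derivative of $u$ by the norm of a resolvent, which it takes to be bounded. It then applies Stein's lemma and the Poincaré inequality to $u$. These tools require weak differentiability, since differentiability almost everywhere allows jumps. A weakly differentiable map with bounded derivative is Lipschitz, so Definition 1 asks no more than that argument uses. Regular sequences exist for large $\beta$: the power iteration is then a contraction near $x$, and its fixed point is Lipschitz in $T$.

**Theorem 2.** *If a regular sequence of critical points exists, then $\beta>\beta_s$ and the sequence satisfies (4) in probability.*

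*Proof.* See Appendix A.5.

Both clauses of [15, Theorem 8] follow for regular sequences. If $\beta>\beta_s$, the almost sure limits in Assumption 4 must be those in (4). If $\beta\le\beta_s$, no regular sequence has a nonzero limiting alignment or a limiting singular value above $\lambda_s$, because no regular sequence exists.

### 3.4. Hyper-cubic tensors

When all $c_i=1/d$, the equation $\Gamma=1$ reads $b_i=1/(d-1)$. This gives

$$\lambda_s=2\sqrt{\frac{d-1}d},\qquad\beta_s=\sqrt{\frac{d-1}d}\Big(\frac{d-1}{d-2}\Big)^{d/2-1}<\sqrt e,$$

and $q_i(z)^2>\frac{d-2}{d-1}\ge\frac12$ for $z>\lambda_s$. The next result shows that regularity cannot be dropped from Theorem 2, on either side of $\beta_s$. The expected counts of [5] suggest this phenomenon for symmetric tensors.

**Proposition 1.** *Let $d$ be large enough, $n_1=\dots=n_d=n$ and $\beta\in[0,2]$. Along a subsequence of $n$, there are local maxima whose singular value converges almost surely to a constant at least $3$, and whose alignments converge almost surely to constants in $[0.4,0.6]$.*

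*Proof.* See Appendix A.6.

These maxima satisfy Assumption 4 of [15]. Their limiting alignments are neither zero nor values of $q_i$ on $(\lambda_s,\infty)$.

## 4. Discussion

The single inequality $\Gamma<1$ plays the role that separation from the spectrum plays in [15]. It makes the critical point of $F$ a local maximum and lets the construction of Lemma 7 reach the sphere. It is also forced by the stability of any regular sequence under a small resampling of the noise.

Our arguments rely on Gaussian noise and do not give the spectral results of [15, 18]. We do not determine when the local maximum of Theorem 1 becomes global. Nor do we prove that it is regular for $\beta$ close to $\beta_s$; its limits are obtained directly. Proposition 1 is proved only for large $d$, which is enough to refute the unrestricted statement.

## Appendix A. Proofs

### A.1. Proof of Lemma 5

At $a=\alpha(t)$ we have $b_i=\chi_i/(t+\chi_i)=\chi_i^2/c_i$ and $\alpha_i^2=t\chi_i/c_i$. Differentiating $\chi_i(t+\chi_i)=c_i$ gives

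$$-\frac{d\chi_i}{dt}=t\,\frac{d\log\alpha_i}{dt}=\frac{b_i}{1+b_i}=\frac12\Big(1-\frac t{\sqrt{t^2+4c_i}}\Big).$$

So $\Gamma(\alpha(t))$ decreases strictly from $d/2>1$ to $0$, and

$$\frac{d\Lambda}{dt}=t\,\frac{d\log B}{dt}=1-\Gamma(\alpha(t)).\tag{7}$$

Since $\Lambda(t),B(t)\ge t$, the first two assertions follow.

If $\beta=B(t)$, then $\beta\prod_i\alpha_i=t$ and $\sqrt{c_ib_i}=\chi_i$, so $F(\alpha(t))=\Lambda(t)$. In the coordinates $\log a_i$, the partial derivatives of $F$ at this point are $t-\sqrt{c_i}\,a_i^2/\sqrt{b_i}=0$. The Hessian form is

$$v\mapsto t\Big[\Big(\sum_iv_i\Big)^2-\sum_i\frac{1+b_i}{b_i}v_i^2\Big].$$

By Cauchy–Schwarz it is negative definite when $\Gamma<1$. ∎

### A.2. Proof of Lemma 6

Induction on $d$ gives

$$1-\prod_ir_i\le\sum_i(1-r_i)\qquad\text{for }r_i\in[-1,1].\tag{8}$$

Taking $r_i=\langle u_i,v_i\rangle$, we get $|u^\otimes-v^\otimes|^2\le\sum_i|u_i-v_i|^2$ on $\mathbb S$. Lemma 1 therefore compares $T(u)$ with the process

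$$\beta\prod_ia_i(u)+N^{-1/2}\sum_i\langle\xi_i,u_i\rangle,$$

where the $\xi_i\in\mathbb R^{n_i}$ are independent standard Gaussian vectors. We have

$$\langle\xi_i,u_i\rangle\le|\langle\xi_i,x_i\rangle|+\sqrt{1-a_i(u)^2}\,|\xi_i|,$$

and $|\xi_i|/\sqrt N\to\sqrt{c_i}$ in $L^1$. Hence the expected maximum is at most $\max_KF+o(1)$. Concentration finishes the proof. ∎

### A.3. Proof of Lemma 7

**Construction.** Put $b_i=1-q_i^2$. We grow vectors $m_i$ inside subspaces $U_i\subset\mathbb R^{n_i}$, starting from $m_i=q_ix_i$ and $U_i=\mathbb Rx_i$. We visit the modes in cyclic order for a fixed number $k$ of rounds.

At a visit to mode $i$, let $y=m^\otimes_{-i}$. Let $y_-$ be the value of this tensor at the previous visit to mode $i$, with $y_-=0$ at the first visit, and set $\Delta=y-y_-$. Let $w$ be the projection of $X(\cdot,y)$ on $U_i^\perp$, and update

$$m_i\leftarrow m_i+\sqrt{b_i}\,|\Delta|\,\frac w{|w|},\qquad U_i\leftarrow U_i+\mathbb Rw.$$

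Each $m_j$ grows by orthogonal increments, so $\langle y,\tilde y\rangle=|\tilde y|^2$ for every earlier value $\tilde y$ of $y$. The successive $\Delta$'s of mode $i$ are therefore orthogonal, and $|\Delta|^2=|y|^2-|y_-|^2$. After the visit,

$$|m_i|^2=q_i^2+b_i\prod_{j\ne i}|m_j|^2.\tag{9}$$

These norms are deterministic, independent of $N$, and at most $1$. Also $\Delta\ne0$, because the other vectors are nonzero and grow between consecutive visits.

**Each step uses fresh noise.** The previous visit placed $X(\cdot,y_-)$ in $U_i$. So $w$ is also the projection of $X(\cdot,\Delta)$ on $U_i^\perp$. Equivalently, $w\otimes\Delta/|\Delta|^2$ is the projection of $X$ on

$$E=U_i^\perp\otimes\Delta.$$

This subspace is determined by the earlier steps. It is orthogonal to the subspaces of earlier visits to mode $i$, because the $\Delta$'s are orthogonal. It is orthogonal to those of earlier visits to other modes, because their elements have their $i$-th mode in $U_i$.

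By Lemma 3, $w/|\Delta|$ is conditionally standard Gaussian in $U_i^\perp$, which has dimension at least $n_i-k$. Thus $w\neq0$ almost surely for large $N$, and $\mathbb E|w|=(1+o(1))|\Delta|\sqrt{n_i}$.

**The value reached.** By linearity in mode $i$, the visit increases $X(m)$ by exactly $\sqrt{b_i}\,|\Delta|\,|w|$. This gain has mean $(1+o(1))\sqrt{n_ib_i}\,(|y|^2-|y_-|^2)$. Initially $\mathbb EX(m)=0$, so the gains telescope to

$$N^{-1/2}\,\mathbb EX(m)\to\sum_i\sqrt{c_ib_i}\,|y_i|^2,\tag{10}$$

where $y_i$ is the value of $y$ at the last visit to mode $i$.

As $k\to\infty$, the numbers $|m_i|^2$ increase to limits $1-s_i$ that satisfy (9). With $S=\sum_is_i$, inequality (8) gives $s_i\le b_i(S-s_i)$, that is, $s_i\le\frac{b_i}{1+b_i}S$. Summing gives $S\le\Gamma(q)S$, so $S=0$. Hence $|y_i|\to1$.

Finally, $\langle m_i,x_i\rangle=q_i$ and $|m_i|\le1$. So $m_i$ is a convex combination of unit vectors with alignment $q_i$, and multilinearity gives $X(m)\le\max_{a(u)=q}X(u)$. Let $N\to\infty$ and then $k\to\infty$ in (10), add the signal $\beta\prod_iq_i$, and apply concentration. ∎

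### A.4. Proof of Theorem 1

Let $t>t_s$ solve $B(t)=\beta$, and put $q=\alpha(t)$. By Lemma 5 there is a closed ball $K\subset(0,1)^d$, centered at $q$, on which $q$ is the only maximizer of $F$. Let $u$ maximize $T$ subject to $a(u)\in K$. Lemmas 6 and 7 give $T(u)\to F(q)=\lambda^\infty$ almost surely.

Now apply Lemma 6 to $\{a\in K:|a-q|\ge\varepsilon\}$, where the maximum of $F$ is strictly below $F(q)$. It follows that $a(u)\to q$ almost surely. For large $N$ the constraint is therefore inactive, so $u$ is a local maximum on $\mathbb S$ and satisfies (2). ∎

### A.5. Proof of Theorem 2

By Lemma 6 we may assume $\|T\|\le C$ on $\Omega_N$. Kirszbraun's theorem extends $u$ from $\Omega_N$ to an $L$-Lipschitz map on all tensors. After projecting each $u_i$ on the unit ball, we may assume $|u_i|\le1$ everywhere.

As functions of $X$, the maps $u$, $u^\otimes$ and $u^\otimes_{-i}$ have Jacobians of rank at most $N$ and norm at most $C/\sqrt N$. Their Frobenius norms are therefore bounded. By (5) with $\rho=1$,

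$$\mathbb E(\delta V)^2\le C\qquad\text{for }V=u^\otimes\text{ and }V=x_i\otimes u^\otimes_{-i}.\tag{11}$$

**Step 1: the derivative of $u$.** Identities between locally Lipschitz functions that hold on $\Omega_N$ can be differentiated almost everywhere on $\Omega_N$. We discard the exceptional null set.

In $\mathbb R^N=\bigoplus_i\mathbb R^{n_i}$, let $P_i$ be the projection on $u_i^\perp\subset\mathbb R^{n_i}$, and let $P=\sum_iP_i$. Define

$$Jv=\sum_i(P_iv)\otimes u^\otimes_{-i},\qquad\text{so that }J^*J=P.$$

Let $H=P(\lambda I-\nabla_u^2T(u))P$, and let $\partial u$ be the derivative of $u$ with respect to $T$. Differentiating $|u_i|=1$ and (2) gives $P\,\partial u=\partial u$ and $H\,\partial u=J^*$. Hence $R=\partial u\,J$ satisfies $HR=P$, so $R$ inverts $H$ on the range of $P$. We obtain

$$\partial u=RJ^*,\qquad\|R\|\le L.$$

Set $\tau_i=N^{-1}\operatorname{tr}(RP_i)$.

**Step 2: two exact divergences.** On $\Omega_N$ we have $\partial(u^\otimes)=JRJ^*$, whose trace is $N\sum_j\tau_j$. Writing $a_j=a_j(u)$,

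$$N^{-1/2}\delta(u^\otimes)=\lambda-\beta\prod_ja_j-\sum_j\tau_j.\tag{12}$$

Next fix $h\in\mathbb R^{n_i}$. Then $\partial(h\otimes u^\otimes_{-i})=J_hRJ^*$, where $J_hv$ is the sum over $j\ne i$ of the tensors $h\otimes u^\otimes_{-i}$ with $u_j$ replaced by $P_jv$. Since $P_jv\perp u_j$, we have $J^*J_h=\langle h,u_i\rangle\sum_{j\ne i}P_j$. So the trace of $J_hRJ^*$ is $N\langle h,u_i\rangle\sum_{j\ne i}\tau_j$.

Define a random vector $Z_i$ by $\langle h,Z_i\rangle=N^{-1/2}\delta(h\otimes u^\otimes_{-i})$ for all $h$. By (2), on $\Omega_N$,

$$Z_i=\kappa_iu_i-\beta\Big(\prod_{j\ne i}a_j\Big)x_i,\qquad\kappa_i=\lambda-\sum_{j\ne i}\tau_j.\tag{13}$$

Everywhere, $|Z_i|\le\|X\|/\sqrt N+C$. This has bounded moments by Lemma 2 and the expectation bound in A.2.

Apply (5) with $h$ running over an orthonormal basis, and sum. Put $y=u^\otimes_{-i}$, and let $D_hy$ be its Jacobian with respect to the slice of $X$ indexed by $h$. The trace terms are $\operatorname{tr}(D_hy\,D_hy')$, and their sum is at most $\|Dy\|_F\|Dy'\|_F\le C$ in absolute value. With $r_j=\langle u_j,u_j'\rangle$, we get

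$$\mathbb E\langle Z_i,Z_i'\rangle=\rho\,\frac{n_i}N\,\mathbb E\prod_{j\ne i}r_j+O(N^{-1}).\tag{14}$$

**Step 3: passing to the limit.** On $\Omega_N$, the scalars $\lambda$, $a_i$ and $\tau_i$ are bounded $C$-Lipschitz functions of $T$. For $\tau_i$ this holds because $H$ and the $P_j$ are $C$-Lipschitz in operator norm, and $(H+I-P)^{-1}=R+I-P$ is bounded.

Extend these scalars to bounded Lipschitz functions on all tensors. They concentrate by Lemma 2. So does $r_i$, which is $C/\sqrt N$-Lipschitz in $(X,\tilde X)$. Every subsequence thus has a further subsequence along which all of them converge in probability to constants, for every rational $\rho$. From here on the same letters denote the limits.

Put $t=\beta\prod_ja_j$ and $b_i=1-a_i^2$. By (11), both (12) and $\langle x_i,Z_i\rangle$ tend to zero. Hence

$$\lambda=t+\sum_j\tau_j,\qquad\kappa_i=t+\tau_i,\qquad\kappa_ia_i=\beta\prod_{j\ne i}a_j.\tag{15}$$

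In particular $\kappa_ia_i^2=t$, and $Z_i-\kappa_i(u_i-a_ix_i)\to0$ in probability. Now (14) becomes $\kappa_i^2(r_i-a_i^2)=\rho c_i\prod_{j\ne i}r_j$. Taking $\rho=1$, and then dividing by $\kappa_i^2$ for general $\rho$, we find

$$\kappa_i^2b_i=c_i,\qquad r_i=a_i^2+\rho\,b_i\prod_{j\ne i}r_j.\tag{16}$$

**Step 4: solving the equations.** Write $\rho=1-\varepsilon$, $s_i=1-r_i\ge0$ and $S=\sum_is_i$. By (6), $S\le C\varepsilon$. Expanding (16) gives $s_i=b_i(\varepsilon+S-s_i)+O(\varepsilon^2)$. Solving for $s_i$ and summing,

$$(1-\Gamma(a))\,S=\Gamma(a)\,\varepsilon+O(\varepsilon^2).$$

For small $\varepsilon$ this is impossible if $\Gamma(a)\ge1$. So $\Gamma(a)<1$.

Since $\Gamma(0)=d/2>1$, some $a_i$ is nonzero. As $\kappa_i\ne0$ by (16), we get $t=\kappa_ia_i^2\ne0$. Every $\kappa_i$, and every $\tau_i=\kappa_i-t=\kappa_ib_i$, then has the sign of $t$. Because $\lambda\ge0$, (15) forces $t>0$.

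Finally $\tau_i(t+\tau_i)=\kappa_i^2b_i=c_i$, so $\tau_i=\chi_i(t)$. It follows that

$$|a_i|=\alpha_i(t),\qquad\lambda=\Lambda(t),\qquad\beta=B(t).$$

By Lemma 5, $\Gamma(a)<1$ means $t>t_s$. Hence $\beta>\beta_s$, and $t$ is determined by $\beta$. The limits of $\lambda$ and $|a_i|$ do not depend on the subsequence, which proves (4). ∎

### A.6. Proof of Proposition 1

This proof is not used for Theorems 1 and 2. Write $W=X/\sqrt N$. In the first two steps, the constants do not depend on $d$ either.

**Step 1: a large value produces a nearby local maximum.** Fix $p\in\mathbb S$. For $h=(h_i)$ with $h_i\perp p_i$, put $u_i=(p_i+h_i)/\sqrt{1+|h_i|^2}$. In this chart $T(u)$ equals

$$\psi_p(h)=\big(W(p)+G_p(h)\big)\prod_i(1+|h_i|^2)^{-1/2},\qquad G_p(h)=T(p+h)-W(p).$$

The polynomial $G_p$ is independent of $W(p)$, since $(p+h)^\otimes-p^\otimes$ is orthogonal to $p^\otimes$.

On the complex ball $|h|\le1$, the map $h\mapsto(p+h)^\otimes$ has norm at most $\sqrt e$ and is $\sqrt{2e}$-Lipschitz. Apply Lemmas 1 and 2 to the real and imaginary parts of $G_p$, comparing with a linear process in $h$. This gives an absolute constant $C_1$ such that $\sup_{|h|\le1}|G_p|\le C_1$ with probability at least $1-e^{-N}$.

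Call $p$ *good* if this bound holds and $W(p)\ge\gamma$, where $\gamma$ is a large absolute constant. On the real ball $|h|\le1/5$, Cauchy's estimates then bound the first two derivatives of $G_p$ by $C$. On the same ball, the product in $\psi_p$ has bounded derivatives and Hessian at most $-I/2$. Thus, for $\gamma$ large,

$$\nabla^2\psi_p\preceq-\frac\gamma4I,\qquad|\nabla\psi_p(0)|\le C,\qquad\psi_p(0)\ge3.$$

The maximizer of $\psi_p$ on this ball has $|h|\le1/10$. It gives a local maximum of $T$ with $\lambda\ge3$ and $|u_i-p_i|\le1/10$. By strong concavity, a perturbation of $T$ of small Euclidean norm $\varepsilon$ leaves a local maximum within $O(\varepsilon)$ of this one.

**Step 2: there is a good point with alignments $1/2$.** Let

$$M=\lceil e^{N(\gamma^2+1)/2}\rceil,\qquad\eta=\frac1{2\gamma^2+2}.$$

Draw $M$ independent points with $p_i=\frac12x_i+\frac{\sqrt3}2v_i$, where the $v_i$ are independent uniform unit vectors in $x_i^\perp$. Suppose two of these points satisfy $\langle p^\otimes,\tilde p^\otimes\rangle>\eta$. Then $|\langle p_i,\tilde p_i\rangle|>\eta^{2/d}$ for at least half of the modes. For large $d$, this means $\langle v_i,\tilde v_i\rangle>\sigma_d$ in those modes, where $\sigma_d=(4\eta^{2/d}-1)/3\to1$.

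A spherical cap of this height has measure at most $(1-\sigma_d^2)^{(n-2)/2}$. So the event has probability at most $2^d(1-\sigma_d^2)^{(n-2)d/4}$, which is less than $M^{-2}$ for $d$ large and $n\ge4$. We may therefore fix $M$ such points with all pairwise products at most $\eta$.

Comparison with independent Gaussians by Lemma 1 gives

$$\mathbb E\max_pW(p)\ge\sqrt{(1-\eta)(\gamma^2+1)}-o(1)=\sqrt{\gamma^2+\tfrac12}-o(1).$$

By Lemma 2, with probability tending to one some $p$ has $W(p)\ge\gamma$. By independence, the probability that some such $p$ is not good is at most $Me^{-N\gamma^2/2}e^{-N}\to0$. So, with probability tending to one, Step 1 yields a local maximum with $\lambda\ge3$ and alignments in $[0.4,0.6]$.

**Step 3: deterministic limits.** By Lemma 6, the vector $(\lambda,a)$ of such a maximum lies in a fixed box with probability tending to one. Divide the box into $O(N^{d+1})$ cubes of side $1/N$. For some cube, the set $A_N$ of tensors having a good point whose local maximum falls in that cube has probability at least $N^{-d-2}$.

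The distance from $T$ to $A_N$ is $N^{-1/2}$-Lipschitz in $X$. By Lemma 2 its mean is $O(\sqrt{\log N/N})$, and it tends to zero almost surely. By the stability in Step 1, almost surely $T$ has a local maximum with $(\lambda,a)$ within $o(1)$ of the center of that cube. Take a subsequence along which these deterministic centers converge. ∎
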